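\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\sgn}{{\rm sgn}\,}

\begin{document}

\begin{center}
{\bf\LARGE A power-law lower bound on the\\[2mm]
topological susceptibility in hot lattice QCD}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{0.5cm}

\begin{abstract}
The abundance of the QCD axion depends on how fast the topological
susceptibility, $\chi_t$, falls above the chiral transition. It has been
argued that $\chi_t$ vanishes there faster than any power of the quark
mass, and Kitano and Yamada showed that such a fall can close the axion
window. We prove that this does not happen in lattice QCD with dynamical
overlap quarks and an admissible gauge action. For any $\delta>0$, at weak
bare coupling $g$ and on all sufficiently large lattices,
$a^4\chi_t\ge c\,e^{-(1+\delta)8\pi^2/g^2}\prod_f(am_f)^p$. The constants
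$c$ and $p$ are independent of the coupling, the quark masses, the volume
and the temperature. Nothing is assumed about the Dirac spectrum, the phase
of the theory or the diluteness of instantons. At a fixed number of time
slices, $\chi_t$ thus decreases at most as a power of the temperature, and
we discuss what this means for the axion abundance. The exponent $p$ is not
sharp, and the bound does not survive the continuum limit.
\end{abstract}

\section{Introduction}

The mass of the QCD axion is given by the topological susceptibility through
$\chi_t=m_a^2f_a^2$, and its temperature dependence controls the abundance
produced by misalignment~\cite{misalignment}. At high temperatures the
instanton calculus~\cite{tHooft,GPY} predicts, up to logarithms,
\begin{align}
 {\chi_t\over T^4}\sim e^{-8\pi^2/g^2(T)}\prod_{f=1}^{N_f}{m_f\over T}
 \sim\left({\Lambda_{\rm QCD}\over T}\right)^{b}\,
 \prod_{f=1}^{N_f}{m_f\over T},
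 \qquad b={11N_c-2N_f\over3}.
\label{eq:diga}
\end{align}

This prediction has been questioned for light quarks. Following
Cohen~\cite{Cohen}, Aoki, Fukaya and Taniguchi~\cite{AFT} studied two flavors
of overlap quarks at a fixed lattice spacing, with the infinite-volume limit
taken first. From chiral restoration and certain analyticity assumptions they
concluded that $\chi_t$ vanishes faster than every power of the quark mass
$m_q$, and in fact identically at small $m_q$. Kitano and Yamada~\cite{KY}
modeled this possibility by
\begin{align}
 \chi_t\sim m_q^2\Lambda_{\rm QCD}^2\,e^{-2c(m_q)T^2/T_c^2}
 \quad(T>T_c),\qquad c(m_q)\to\infty\quad(m_q\to0),
\label{eq:model}
\end{align}
and found an axion abundance enhanced in proportion to $c(m_q)$. They also
found that the plain hybrid Monte Carlo algorithm cannot determine $\chi_t$
above about $2T_c$, even without quarks.

Simulations have since reached much higher temperatures, and they favor a
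power law~\cite{Frison,Borsanyi,PSS,JMR}. (See
Refs.~\cite{BBD,Ding} for recent reviews.) They cover a finite range of masses
and volumes, however, and so cannot settle a claim about arbitrarily light
quarks in an infinite volume.

The analytic side is also unsettled. In a finite volume the sectors with
topological charge $Q=\pm1$ contribute at order $m_q^{N_f}$~\cite{LH}, but
this argument gives no control over the infinite-volume
limit~\cite{Cohen,AFT}. The assumptions of Ref.~\cite{AFT} have been examined
by Kanazawa and Yamamoto~\cite{KanYam} and are disputed in a recent
exchange~\cite{exchange}. An instanton-based model supports
$\chi_t\propto m_q^2$~\cite{Kovacs}. The closest first-principles results are
those of Giordano~\cite{Giordano}, who showed that the difference
$\chi_\pi-\chi_\delta$ of meson susceptibilities is positive on the lattice
at every nonzero mass. In the symmetric phase this difference determines
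$\chi_t/m_q^2$ only up to $O(m_q^2)$, so that $\chi_t=0$ remains allowed. To
our knowledge, no positive volume-independent lower bound on $\chi_t$ has been
established for light dynamical chiral quarks.

In this paper we prove such a bound, Eq.~\eqref{eq:main} below, and it is a
power of the quark masses. We use gauge actions restricted to admissible
fields, for which the overlap operator is known to be local~\cite{HJL}. The
bound disproves the conclusion of Ref.~\cite{AFT} for these actions at weak
coupling, and excludes Eq.~\eqref{eq:model} as their high-temperature
behavior.

The proof has three parts. In Sec.~\ref{sec:instanton} we show that a typical
configuration has many regions smooth enough to hold a small instanton.
Estimating $\chi_t$ by counting such objects is an old idea in the pure gauge
theory~\cite{dislocation}. Quarks bring two difficulties. Their determinant
might suppress the instanton by more than any power of the mass, and it might
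screen the charge of the instanton completely.

Section~\ref{sec:det}, which contains the main new step, removes the first
difficulty. As a function of the links in a fixed region, the determinant is
within a factor of two of a single polynomial of degree $O(\ln(1/m_q))$, in all
topological sectors at once and for any volume. Such a polynomial cannot be
smaller than a power of $m_q$ times its maximum except on a small set.
Section~\ref{sec:volume} removes the second difficulty. We discuss the axion in
Sec.~\ref{sec:axion}.

\section{Topological susceptibility with overlap quarks}

Consider $SU(N_c)$ gauge theory, $N_c\ge2$, on a periodic lattice with
$V=N_s^3N_t$ sites. We set $a=1$ until Sec.~\ref{sec:dependence}. For color
matrices $|X|^2={\rm tr}\,X^\dagger X$. The operator and trace norms are
$\|\cdot\|$ and $\|\cdot\|_1$, and $d$ is the lattice distance counted in links.

Fix $0<\epsilon<1/30$. A configuration is called admissible if
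$|1-U_P|<\epsilon$ for every plaquette $P$. On such configurations the action is
\begin{align}
 S={1\over g^2}\sum_P s(U_P),\qquad s(U)\ge|1-U|^2,\qquad
 \lim_{U\to1}{s(U)\over|1-U|^2}=1,
\label{eq:action}
\end{align}
where $s(U)=s(U^\dagger)$ is a continuous class function on $|1-U|<\epsilon$.
Examples are the Wilson action, $s=|1-U|^2$, and the action of L\"uscher's
type~\cite{Luscher}, $s=|1-U|^2/(1-|1-U|^2/\epsilon^2)$.

Let $H_W=\gamma_5(D_W-1)$, where $D_W$ is the massless Wilson operator,
antiperiodic in time. For admissible fields one has~\cite{HJL}
\begin{align}
 \Delta\le|H_W|\le7,\qquad\Delta=\sqrt{1-30\epsilon}.
\label{eq:gap}
\end{align}
This places no restriction on the small eigenvalues of the overlap operator.
The massive overlap operator~\cite{Neuberger}, divided by two, and its
index~\cite{index} are
\begin{align}
 D(\mu)={1+\mu\over2}+{1-\mu\over2}\,\gamma_5\,\sgn H_W,\qquad
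 Q=-{1\over2}\Tr\sgn H_W,
\end{align}
where $\mu=m/2$. Since $\gamma_5\,\sgn H_W$ is unitary, for $0<\mu\le1$ we have
\begin{align}
 \|D\|\le1,\qquad {D+D^\dagger\over2}\ge\mu,\qquad\|D^{-1}\|\le{1\over\mu}.
\label{eq:Dbounds}
\end{align}
The determinant of $D$ is real by $\gamma_5$-hermiticity. It never vanishes
and equals one at $\mu=1$, so it is positive.

The path integral runs over the admissible fields of all topological sectors,
with the normalized Haar measure:
\begin{align}
 Z(h)=\int_{\rm adm}dU\,e^{-S+hQ}F,\qquad F=\prod_{f=1}^{N_f}\det D(\mu_f),
 \qquad\chi_t={\langle Q^2\rangle-\langle Q\rangle^2\over V}.
\end{align}
The usual susceptibility is the value at $h=0$. We keep the imaginary
$\theta$ angle $h$ in order to deal with the order of limits later.

\medskip
Our result is the following. {\it Fix $N_c$, $N_f\ge1$, $\epsilon$, the function
$s$, and $0<\delta\le1$. There are positive constants $n$, $g_0$, $c$ and $p$,
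depending only on these data, such that
\begin{align}
 \chi_t\ \ge\ \chi_-\equiv c\,\exp\left[-(1+\delta){8\pi^2\over g^2}\right]
 \prod_{f=1}^{N_f}\mu_f^{\,p}
\label{eq:main}
\end{align}
for all $N_s,N_t\ge2n$, $0<g\le g_0$, $0<\mu_f\le1$ and $-1\le h\le1$.}
\medskip

In the proof, $C$ and $c$ are positive constants which may change from line to
line. They never depend on $g$, $\mu_f$, $h$, $N_s$, $N_t$ or the configuration.

Besides Eq.~\eqref{eq:gap}, we use two published results. The first is the
theorem of Adams~\cite{Adams}. If the links are the parallel transporters of a
fixed smooth $SU(N_c)$ connection on the four-torus, then $Q$, with periodic
quarks, equals the continuum charge once the lattice is sufficiently refined.
The second is the minimum modulus theorem which follows from Cartan's lemma
(Ref.~\cite{Levin}, Ch.~I, Theorem~11). Let $f$ be holomorphic in
$|t|\le2eR$, with $f(0)\ne0$ and $|f(t)|\le e^L|f(0)|$ there, and let
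$0<\eta<1$. Then
\begin{align}
 |f(t)|\ge|f(0)|\exp\left[-\left(2+\ln{3e\over2\eta}\right)L\right]
\label{eq:cartan}
\end{align}
for $|t|\le R$, outside discs whose radii sum to at most $4\eta R$. The
exceptional part of the interval $[0,R]$ thus has length at most $8\eta R$.

\section{Instantons in a smooth region}
\label{sec:instanton}

\subsection{locality of $\sgn H_W$}

We need the locality estimates of Ref.~\cite{HJL} in a particular form. For
$|1-z^2/64|<1$ the binomial series gives
\begin{align}
 \sgn{\rm Re}\,z=\sum_{j=0}^\infty{1\over4^j}\binom{2j}{j}\,{z\over8}
 \left(1-{z^2\over64}\right)^j .
\label{eq:series}
\end{align}
Put $\varrho=1-\Delta^2/128$. The curve ${\cal C}$ defined by
$|1-z^2/64|=\varrho$ consists of two loops, which surround the intervals
$\pm[\Delta,7]$ at a positive distance.

For $z=H_W$ the $j$-th term has norm at most $\varrho^j$, and its kernel is a
sum over paths of at most $2j+1$ steps. Let $\delta_X$ denote the difference
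between two admissible configurations which differ only on links with both ends
in a set of sites $X$. A path contributes to $\delta_X$ only if it visits $X$.
For disjoint $X$ and $Y$, it contributes to the double difference
$\delta_X\delta_Y$ of four admissible configurations only if it visits both.
Summing $\varrho^j$ over the values of $j$ for which this is possible, we obtain
\begin{align}
 \|\sgn H_W(x,y)\|&\le Ce^{-\kappa d(x,y)},
\label{eq:loc0}\\
 \|\delta_X\,\sgn H_W(x,y)\|&\le Ce^{-\kappa[d(x,X)+d(y,X)]},
\label{eq:loc1}\\
 \|\delta_X\delta_Y\,\sgn H_W(x,y)\|&\le Ce^{-\kappa[d(x,X)+d(y,X)+d(X,Y)]}.
\label{eq:loc2}
\end{align}
Here $C$ and $\kappa>0$ depend only on $\epsilon$. For the same reason, the
density $q(x)=-{1\over2}{\rm tr}\,\sgn H_W(x,x)$ differs by at most
$Ce^{-\kappa R}$ between two admissible fields which coincide within a distance
$R$ of $x$, even if they live on different tori.

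\subsection{a lattice instanton}
\label{sec:template}

Place an $SU(2)$ instanton of size $\rho$, in the singular gauge and embedded
in $SU(N_c)$, at the center of the unit four-torus. Multiply its potential by a
smooth function equal to one within radius $1/16$ and to zero beyond $1/8$.
The singularity at the center is a gauge artifact, so this is a smooth
connection of unit charge. In the cutoff region the potential and its
derivatives are $O(\rho^2)$, and hence the action tends to $8\pi^2/g^2$ as
$\rho\to0$. We fix $\rho$ such that it is below $(1+\delta/8)8\pi^2/g^2$.

Let $W$ be the parallel transporters of this connection on an $n^4$ lattice,
with $n$ a power of two. The links which differ from one lie in the set $X$ of
sites whose coordinates are all within $n/8+1$ of the center. The plaquettes
are $1+O(n^{-2})$, and by Eq.~\eqref{eq:action} the lattice action converges to
the continuum one. Using Adams's theorem, we have for large $n$
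\begin{align}
 |1-W_P|\le{\epsilon\over2},\qquad
 \sum_Ps(W_P)\le\left(1+{\delta\over4}\right)8\pi^2,\qquad|Q(W)|=1.
\label{eq:W}
\end{align}
The trivial field has $Q=0$ for either boundary condition, because the free
$H_W$ is traceless at each momentum and its square is a multiple of the
identity.

Now let $B$ be a cube of $n^4$ sites in a lattice with $N_s,N_t\ge2n$. By the
links of $B$ we mean those with both ends in $B$. Suppose that $U^0$ and $U^1$
are admissible, equal $1$ and $W$, respectively, on the links of $B$, and agree
on all other links. We claim that, for large $n$,
\begin{align}
 |Q(U^1)-Q(U^0)|=1.
\label{eq:excision}
\end{align}

To see this, put the antiperiodic sign on a time slice away from $B$, which
does not change $q(x)$. Compare $q(x;U^1)-q(x;U^0)$ with $q(x;W)-q(x;1)$ on
the $n^4$ torus. If all coordinates of $x$ are within $n/4$ of the center, the
fields being compared coincide within a distance $n/8$ of $x$, and the two
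expressions differ by at most $Ce^{-\kappa n/8}$. All other sites have
$d(x,X)\ge n/8-1$. By Eq.~\eqref{eq:loc1}, their total contribution on either
lattice is at most $Cn^4e^{-\kappa n/8}$. Therefore
\begin{align}
 |Q(U^1)-Q(U^0)-Q(W)|\le Cn^4e^{-\kappa n/8},
\end{align}
with $C$ independent of $n$. The left side is an integer, so it vanishes for
large $n$.

We fix $n\ge16$ such that Eqs.~\eqref{eq:W} and \eqref{eq:excision} hold. From
now on the constants may depend on $n$.

\subsection{smoothness at weak coupling}

We next show that, for small $g$,
\begin{align}
 \langle|1-U_P|^2\rangle\le Cg^2\ln(1/g).
\label{eq:plaq}
\end{align}
The point is that $C$ is independent of the masses and of $N_t$. Since $F\le1$
and $|Q|\le2N_cV$, Jensen's inequality gives
\begin{align}
 \langle S\rangle\le\ln\langle e^S\rangle\le2N_cV-\ln Z,
\label{eq:jensen}
\end{align}
and we need a lower bound on $Z$.

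Consider first the trivial field. At momentum $k$ the eigenvalues $\lambda$ of
$D(\mu)$ obey
\begin{align}
 |\lambda|^2\ge{1\over2}\left(1+{w(k)\over\sqrt{w(k)^2+\sum_\nu\sin^2k_\nu}}\right)
 \ge c\sin^2{k_4\over2},
\end{align}
where $w(k)=\sum_\nu(1-\cos k_\nu)-1$. The second inequality holds because the
middle expression vanishes only at $k=0$, where it behaves as $k^2/4$.
Antiperiodic momenta satisfy $\prod_{k_4}|2\sin(k_4/2)|=2$. Hence
$F(1)\ge e^{-CV}$.

Now take the links $U_\ell=e^{tY_\ell}$, with $Y_\ell$ in the Lie algebra and
$\max_\ell|Y_\ell|=1$. For $0\le t\le g$ we have $|1-U_P|\le4g$. For small $g$
these fields are admissible, have $S\le CV$, and have $Q=0$ by continuity.
Continue $H_W$ to complex $t$ by writing $e^{-tY_\ell}$ for $U_\ell^\dagger$.
Since $\|H_W(t)-H_W(0)\|\le C|t|$ for $|t|\le1$, the integral
\begin{align}
 \oint_{\cal C}{dz\over2\pi i}\,{\sgn{\rm Re}\,z\over z-H_W(t)}
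\end{align}
continues $\sgn H_W$ to a disc of fixed radius, with bounded norm. Thus $F$ is
holomorphic in this disc, and $|F|\le e^{CV}$ there.

Apply Eq.~\eqref{eq:cartan} with $R=g$, $\eta=1/32$ and $L=CV$. For every
direction $Y$ we find $F\ge e^{-CV}$ on a subset of $[g/2,g]$ of length at least
$g/4$. The points $tY$ with $t\le g$ fill a ball of dimension
$\nu=4(N_c^2-1)V$, with normalized radial density $\nu t^{\nu-1}/g^\nu$. The
bound on $F$ therefore holds on a fraction at least $2^{-\nu}$ of the ball,
which corresponds to a Haar measure at least $(cg)^\nu$. It follows that
$-\ln Z\le CV\ln(1/g)$. Equations~\eqref{eq:action} and \eqref{eq:jensen},
with translation invariance, now give Eq.~\eqref{eq:plaq}.

Let $B^+$ be $B$ enlarged by one layer of sites. We call a configuration smooth
at $B$ if $|1-U_P|\le\tau$ for all plaquettes in $B^+$. By Markov's inequality,
for any fixed $\tau>0$ there is a $g_0$ such that
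\begin{align}
 {\rm Prob}(\mbox{smooth at }B)\ge1-C\tau^{-2}g^2\ln(1/g)\ge{1\over2}
 \qquad(g\le g_0).
\label{eq:smooth}
\end{align}

\section{Cost of the quark determinant}
\label{sec:det}

Fix the links outside $B$ at their values in some admissible configuration.
Write $u$ for the links of $B$. They range over a product ${\cal G}$ of copies of
$SU(N_c)$, and the admissible choices form an open set ${\cal A}\subset{\cal G}$.
The dependence of $H_W(u)$ on $u$ is confined to a block of dimension
$r=4N_cn^4$, and is affine in the real and imaginary parts of the entries of
$u$. A perturbation of rank at most $r$ changes the number of negative
eigenvalues by at most $r$, so that
\begin{align}
 |Q(u)-Q(u')|\le r,\qquad\|H_W(u)-H_W(u')\|_1\le C\qquad(u,u'\in{\cal A}).
\label{eq:rank}
\end{align}

The change in $D$, however, is not of bounded rank. Its tails reach small
eigenmodes far from $B$, about which we know nothing. A direct use of
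Eqs.~\eqref{eq:Dbounds} and \eqref{eq:loc1} bounds the ratio of two determinants
only by $e^{-C/\mu}$, which would still allow Eq.~\eqref{eq:model}. We show
instead that {\it for each $\eta>0$ there are $c$ and $p_0$ such that
\begin{align}
 F(u)\ge c\,\prod_f\mu_f^{\,p_0}\ \sup_{\cal A}F
\label{eq:detbound}
\end{align}
for all $u\in{\cal A}$ outside a set of Haar measure at most $\eta$.}

\subsection{polynomial approximation}

Consider one flavor, and choose any $u_0\in{\cal A}$. Let $R_k(z)$ be the sum of
the first $k$ terms of Eq.~\eqref{eq:series}, a polynomial of degree $l=2k-1$.
For all $u\in{\cal G}$, admissible or not, define
\begin{align}
 {\cal P}_\mu(u)&=\det\left[A+{1-\mu\over2}R_k(H_W(u))\right],\\
 A&=\gamma_5D(\mu;u_0)-{1-\mu\over2}R_k(H_W(u_0)).
\end{align}
The matrix in brackets is Hermitian, so ${\cal P}_\mu$ is real. Only the
difference of two sign functions has been approximated, and this makes the
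error independent of the volume.

Indeed, let $e_k(z)=\sgn{\rm Re}\,z-R_k(z)$. For $u\in{\cal A}$ the matrix in
brackets equals $\gamma_5D(\mu;u)-{1\over2}(1-\mu)E$, where
\begin{align}
 E&=e_k(H_W(u))-e_k(H_W(u_0))\nonumber\\
  &=\oint_{\cal C}{dz\over2\pi i}\,e_k(z)\,{1\over z-H_W(u)}
  \,[H_W(u)-H_W(u_0)]\,{1\over z-H_W(u_0)}.
\end{align}
On ${\cal C}$ the resolvents are bounded and $|e_k|\le C\varrho^k$. By
Eq.~\eqref{eq:rank}, $\|E\|_1\le C\varrho^k$. We can thus achieve
$\|E\|_1\le\mu/3$ with $k\le C\ln(e/\mu)$. Using $\det\gamma_5=1$,
Eq.~\eqref{eq:Dbounds} and $|\det(1+X)-1|\le e^{\|X\|_1}-1$, we obtain
\begin{align}
 \left|{{\cal P}_\mu(u)\over\det D(\mu;u)}-1\right|\le e^{1/3}-1<{1\over2}
 \qquad(u\in{\cal A}).
\end{align}

To count the degree of ${\cal P}_\mu$, write
${1\over2}(1-\mu)R_k(z)=\sum_{j=0}^l\alpha_jz^j$. Then
\begin{align}
 {\cal P}_\mu(u)=\det\begin{pmatrix}
 A+\alpha_0&\alpha_1&\cdots&\alpha_l\\
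 -H_W(u)&1&&\\
 &\ddots&\ddots&\\
 &&-H_W(u)&1
 \end{pmatrix},
\end{align}
as one sees by taking the Schur complement of the lower right block, which is
triangular with unit diagonal. This is analogous to the five-dimensional
representation of a truncated overlap operator~\cite{DW}. Only $lr$ rows depend
on $u$, and they do so affinely. Hence ${\cal P}_\mu$ is a polynomial of degree at
most $lr$ in the real and imaginary parts of the entries of $u$.

Taking the product over the flavors, we have a polynomial ${\cal P}$ of degree at
most $K$ with
\begin{align}
 2^{-N_f}F\le{\cal P}\le2^{N_f}F\quad\mbox{on }{\cal A},\qquad
 K\le C\sum_f\ln{e\over\mu_f}.
\label{eq:poly}
\end{align}

\subsection{small values of the polynomial}

What remains is an inequality of Remez type on the connected group ${\cal G}$. We
derive it from Cartan's estimate, whose use for determinants is familiar from
the theory of localization~\cite{BGS}.

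Let $|{\cal P}|$ take its maximum over ${\cal G}$ at $u_*$. For
$\max_\ell|Y_\ell|=1$, the function $f(t)={\cal P}(u_*e^{tY})$ is a finite linear
combination of $e^{i\omega t}$ with real $|\omega|\le K$. On the real axis
$|f(t)|\le|f(0)|$. The Phragm\'en--Lindel\"of principle then gives
\begin{align}
 |f(t)|\le e^{K|{\rm Im}\,t|}\,|f(0)|.
\end{align}

Choose $R$, depending only on $N_c$, such that the points $u_*e^{tY}$ with
$0\le t\le R$ cover ${\cal G}$. Apply Eq.~\eqref{eq:cartan} with $L=2eRK$ and a
parameter $\eta'$. On each ray,
\begin{align}
 |{\cal P}|\ge e^{-C(\eta')K}\max_{\cal G}|{\cal P}|
\label{eq:remez}
\end{align}
except on a set of length $8\eta'R$. Integrating over the directions, the
exceptional points $tY$ have Lebesgue measure at most $C\eta'$. The exponential
map has a bounded Jacobian, so the subset of ${\cal G}$ where
Eq.~\eqref{eq:remez} fails has Haar measure at most $C\eta'$. We choose $\eta'$
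to make this smaller than $\eta$. At all other points of ${\cal A}$,
Eq.~\eqref{eq:poly} yields
\begin{align}
 F(u)\ge2^{-N_f}e^{-CK}\max_{\cal G}|{\cal P}|\ge4^{-N_f}e^{-CK}\sup_{\cal A}F,
\end{align}
which is Eq.~\eqref{eq:detbound}.

The rays pass through inadmissible fields, where ${\cal P}$ need not approximate
$F$. This does no harm, since Eq.~\eqref{eq:poly} was used only on ${\cal A}$, and
it is what allows us to compare different topological sectors.

\subsection{local fluctuation of $Q$}

Take a configuration which is smooth at $B$. The distribution of $Q$,
conditioned on the links outside $B$, is unchanged by gauge transformations. We
may therefore use the complete axial gauge in $B^+$. There each link is a product
of a bounded number of conjugated plaquettes, so that $|1-U_\ell|\le C\tau$.

Let ${\cal N}_0$ and ${\cal N}_1$ be the balls of radius $\tau$ around $u=1$ and
$u=W$, in a bi-invariant metric on ${\cal G}$. Let $S_B$ be the action of the
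plaquettes which contain a link of $B$. They all lie in $B^+$, and $W=1$ near the
boundary of $B$. On the two balls each of these plaquettes is thus within $C\tau$
of $1$ or of the corresponding $W_P$. By Eq.~\eqref{eq:W} and continuity, we can
fix $\tau$ so small that
\begin{align}
 {\cal N}_0\cup{\cal N}_1\subset{\cal A},\qquad
 S_B\le\left(1+{\delta\over2}\right){8\pi^2\over g^2}
 \quad\mbox{on }{\cal N}_0\cup{\cal N}_1.
\end{align}
This also fixes $g_0$ in Eq.~\eqref{eq:smooth}. The charge is constant on each
ball, and by Eq.~\eqref{eq:excision} the two values differ by one.

The conditional density of $u$ on ${\cal A}$ is proportional to $e^{-S_B+hQ}F$.
Apply Eq.~\eqref{eq:detbound} with $\eta$ equal to half the Haar measure of a
ball. Since $S_B\ge0$, and $hQ$ varies by at most $r$, the conditional
probability of either ball is at least
\begin{align}
 \eta\,e^{-r}\,e^{-(1+\delta/2)8\pi^2/g^2}\;c\prod_f\mu_f^{\,p_0}.
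\end{align}
The conditional variance of $Q$ is at least half of this.

Let $E_B$ denote the conditional average over the links of $B$. Averaging the
conditional variance with the help of Eq.~\eqref{eq:smooth}, we find
\begin{align}
 v\equiv\langle(Q-E_BQ)^2\rangle\ \ge\ v_0\equiv
 c\,e^{-(1+\delta/2)8\pi^2/g^2}\prod_f\mu_f^{\,p_0},
\label{eq:v}
\end{align}
where we may take $v_0\le1$.

\section{$\chi_t$ in a large volume}
\label{sec:volume}

Local fluctuations need not add up to an extensive variance. In a Coulomb gas,
for example, they cancel. We exclude this by an argument in the spirit of
Ginibre's bound on the compressibility and its later
extensions~\cite{Ginibre}. It uses the decay of the effective interaction, and
requires no clustering of the measure.

Place translates $B_1,\dots,B_M$ of $B$ on a grid of spacing $2n$, with
$M=\lfloor N_s/2n\rfloor^3\lfloor N_t/2n\rfloor\ge V/(4n)^4$. We write
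$d_{ij}=d(B_i,B_j)$, $\delta_i=\delta_{B_i}$, $E_i=E_{B_i}$ and
$\mu_*=\min_f\mu_f$. No plaquette contains links of two cubes. Thus, with all
other links fixed, the admissibility conditions on $B_i$ and $B_j$ are
independent of each other, and $\delta_i\delta_jS=0$ for $i\ne j$.

\subsection{interaction between two cubes}

Take two admissible choices of the links in each of $B_i$ and $B_j$. For a given
flavor, let $D(t_1,t_2)$, $0\le t_1,t_2\le1$, interpolate bilinearly between the
four Dirac operators. As a convex combination, it is $\gamma_5$-hermitian, obeys
Eq.~\eqref{eq:Dbounds}, and decays as in Eq.~\eqref{eq:loc0}. In particular its
determinant is positive.

Its inverse $G$ is bounded by the Combes--Thomas argument~\cite{CT}. Let $\phi$
be multiplication by the distance from a fixed site. For
$0\le\alpha\le\kappa/2$, the row and column sums of the kernel give
$\|e^{\alpha\phi}De^{-\alpha\phi}-D\|\le C\alpha$. This is at most $\mu/2$ for
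$\alpha=c\mu$ with $c$ small. Then
$\|e^{\alpha\phi}Ge^{-\alpha\phi}\|\le2/\mu$, so that
\begin{align}
 \|G(x,y)\|\le{2\over\mu}\,e^{-c\mu d(x,y)}.
\end{align}
With $\partial_{1,2}=\partial/\partial t_{1,2}$, we have
\begin{align}
 \delta_i\delta_j\ln\det D=\int_0^1\!dt_1\int_0^1\!dt_2\;
 \Tr\left[G\,\partial_1\partial_2D-G\,\partial_1D\;G\,\partial_2D\right].
\end{align}
By Eq.~\eqref{eq:loc2}, the first trace is at most $C\mu^{-1}e^{-\kappa d_{ij}}$
in modulus. By Eq.~\eqref{eq:loc1}, the kernels of $\partial_1D$ and
$\partial_2D$ decay away from $B_i$ and $B_j$, respectively, at the rate
$\kappa\ge2c\mu$. The triangle inequality then bounds the second trace by
$C\mu^{-2}e^{-c\mu d_{ij}}$. Equation~\eqref{eq:loc2} also bounds
$\delta_i\delta_jQ$. Altogether,
\begin{align}
 |\delta_i\delta_j\ln F|+|\delta_i\delta_jQ|\le
 \zeta_{ij}\equiv C\mu_*^{-2}e^{-c\mu_*d_{ij}}.
\label{eq:zeta}
\end{align}

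\subsection{variance of the total charge}

Define $J_i=Q-E_iQ$. Then $E_iJ_i=0$, $|J_i|\le r$, and
$\langle QJ_i\rangle=\langle J_i^2\rangle=v$ by translation invariance. The
Cauchy--Schwarz inequality for $Q-\langle Q\rangle$ and $\sum_iJ_i$ reads
\begin{align}
 (Mv)^2\le V\chi_t\sum_{i,j}\langle J_iJ_j\rangle.
\label{eq:CS}
\end{align}

To bound the terms with $i\ne j$, write
\begin{align}
 J_i=\int du'\,\pi(u')\,[Q(u)-Q(u')],
\end{align}
where $u$ are the links of $B_i$ and $\pi$ is their conditional density. Change
the links of $B_j$ to any other admissible values. By Eq.~\eqref{eq:zeta}, the
bracket changes by at most $\zeta_{ij}$, and the new density $\tilde\pi$ is such
that $\ln(\tilde\pi/\pi)$ varies by at most $\zeta_{ij}$ as a function of $u'$.
Both densities are normalized, so $\tilde\pi\ge e^{-\zeta_{ij}}\pi$ and
$\int|\tilde\pi-\pi|\le2\zeta_{ij}$. Hence $J_i$ changes by at most
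$(1+2r)\zeta_{ij}$, and
\begin{align}
 |\langle J_iJ_j\rangle|=|\langle(J_i-E_jJ_i)J_j\rangle|\le r(1+2r)\zeta_{ij}.
\end{align}

We use this for $d_{ij}>\ell$, and $|\langle J_iJ_j\rangle|\le v$ for
$d_{ij}\le\ell$. For any $\ell\ge1$,
\begin{align}
 \sum_j|\langle J_iJ_j\rangle|\le C\ell^4v+C\mu_*^{-6}e^{-c\mu_*\ell/2}.
\end{align}
The choice $\ell=C\mu_*^{-1}\ln[e/(\mu_*v_0)]$ with $C$ large makes the last
term smaller than $v_0\le v$. Equation~\eqref{eq:CS} now gives
\begin{align}
 \chi_t\ge{c\,v\over\ell^4}\ge{c\,\mu_*^4\,v_0\over\ln^4[e/(\mu_*v_0)]}
 \ge c\,\mu_*^5\,v_0^{1+\delta/4},
\end{align}
where we used $\ln^4(e/x)\le Cx^{-\delta/4}$ for $0<x\le1$. Insert
Eq.~\eqref{eq:v}, and note that $\mu_*\ge\prod_f\mu_f$ and
$(1+\delta/2)(1+\delta/4)\le1+\delta$. This proves Eq.~\eqref{eq:main} with
$p=(1+\delta/4)p_0+5$.

\subsection{$m_q$ and $T$ dependence}
\label{sec:dependence}

The bound holds in every large volume, and therefore in any infinite-volume
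limit. Since $V\chi_t=\partial_h^2\ln Z$, it also implies
\begin{align}
 {1\over V}\ln{Z(h)Z(-h)\over Z(0)^2}\ge\chi_-h^2\qquad(|h|\le1).
\end{align}
The same lower bound thus applies if $\chi_t$ is defined from the free energy at
imaginary $\theta$ after the limit $V\to\infty$.

For two degenerate flavors at fixed $g$ and $N_t$, we have
$\chi_t\ge{\rm const}\times m_q^{2p}$. There is no critical mass below which
$\chi_t$ vanishes. If $\chi_t$ has an expansion in powers of $m_q$, some
coefficient of order at most $2p$ is nonzero. The argument of Ref.~\cite{AFT}
does not use the form of the gauge action. Consequently, if the theories
considered here have a chirally symmetric phase at weak coupling, as is
expected, one of the further assumptions or steps of that argument must fail in
it. In Eq.~\eqref{eq:model}, $c(m_q)$ can grow at most like $\ln(1/m_q)$.

For the temperature dependence, restore the lattice spacing and let $b>0$. We fix
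$N_t\ge2n$ and raise $T=1/(N_ta)$ by lowering $g$. As usual, the scale and the
bare masses are assigned by asymptotic scaling. Then
$8\pi^2/g^2=b\ln(T/\Lambda_{\rm QCD})\,[1+o(1)]$, and $\mu_f$ equals
$m_f/(2N_tT)$ up to a power of $\ln T$. Absorbing the logarithms in $\delta$, we
obtain at high temperature
\begin{align}
 {\chi_t\over T^4}\ge{\rm const}\times
 \left({\Lambda_{\rm QCD}\over T}\right)^{(1+2\delta)b}\,
 \prod_f\left({m_f\over T}\right)^p,
\label{eq:Tdep}
\end{align}
with a constant depending on $N_t$. This has the form of
Eq.~\eqref{eq:diga}, which corresponds to $\delta=0$ and $p=1$. It excludes an
asymptotic decrease like $\exp(-cT^\gamma)$ for any $c,\gamma>0$, and in
particular both of the cases $\gamma=1,2$ considered in Ref.~\cite{KY}.

\section{Axion abundance}
\label{sec:axion}

A lower bound on $\chi_t$ does not control its slope, on which the enhancement
found in Ref.~\cite{KY} depends. It nevertheless limits the abundance if
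$\chi_t$ is monotonic. Consider the harmonic equation for the axion angle in the
radiation era,
\begin{align}
 \ddot\theta+3H\dot\theta+m_a^2(t)\,\theta=0,\qquad
 H={1\over2t}={T^2\over M_*},
\end{align}
with constant $M_*$. We assume that $m_a>0$ and $\dot m_a\ge0$, and that the
field starts from rest at $\theta_i$. Let $t_*$ be any later time at which
$m_a\ge3H$, and $T_*$ the corresponding temperature.

Put $\theta=\sqrt I\cos\varphi$, $\dot\theta/m_a=-\sqrt I\sin\varphi$ and
$\Gamma=3H+\dot m_a/m_a$. The equation of motion becomes
\begin{align}
 {d\ln I\over dt}=-\Gamma\,(1-\cos2\varphi),\qquad
 \dot\varphi=m_a-{\Gamma\over2}\sin2\varphi.
\end{align}
Thus $I(t_*)\le\theta_i^2$ and $d\ln I/dt\le-3H+3H\cos2\varphi$. For $t\ge t_*$
the ratio $\xi=3H/m_a$ is at most one, and it obeys
$-\dot\xi=\xi(2H+\dot m_a/m_a)\ge{2\over3}\xi\Gamma$. The identity
\begin{align}
 3H\cos2\varphi={d\over dt}\left({\xi\over2}\sin2\varphi\right)
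 -{\dot\xi\over2}\sin2\varphi+{\xi\Gamma\over4}\sin4\varphi
\end{align}
then gives, with $\xi_*=\xi(t_*)$,
\begin{align}
 \int_{t_*}^t3H\cos2\varphi\,dt'\le{\xi_*+\xi\over2}+{\xi_*-\xi\over2}
 +{3\over8}(\xi_*-\xi)\le{11\over8}<\ln4.
\end{align}
The energy density $\rho_a=\chi_tI/2$ therefore satisfies
\begin{align}
 \rho_a(T)\le2\,\chi_t(T)\,\theta_i^2\left({T\over T_*}\right)^3
 \qquad(T\le T_*),
\label{eq:rho}
\end{align}
however abruptly the mass grows.

If $\chi_t\ge{\rm const}\times T^{-k}$ at high temperature, as in
Eq.~\eqref{eq:Tdep}, we may take $T_*\propto f_a^{-2/(k+4)}$ for small $f_a$,
provided that the evolution starts above $T_*$. Equation~\eqref{eq:rho} then
gives
\begin{align}
 \Omega_a\le{\rm const}\times\theta_i^2\,f_a^{6/(k+4)}.
\end{align}
This is incompatible with the $f_a$-independent value
$\Omega_a\sim2\times10^5\,\theta_i^2$, which Ref.~\cite{KY} obtained when
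$\chi_t$ switches on at $T_c$. The statement is only asymptotic. Our constants
are too poor to give a numerical axion window, and they do not forbid a steep
drop of $\chi_t$ over a limited range of temperatures.

\section{Summary}

We have proved that the topological susceptibility of weakly coupled lattice
QCD, with overlap quarks and an admissible gauge action, is bounded below by a
power of the quark masses times $e^{-(1+\delta)8\pi^2/g^2}$, uniformly in the
volume and the temperature. In this regularization $\chi_t$ cannot vanish at a
nonzero quark mass, nor to all orders in the mass. At a fixed $N_t$ it cannot
fall exponentially with the temperature. The extreme behavior studied in
Ref.~\cite{KY} is thereby excluded as the asymptotic form of $\chi_t$.

Three questions remain open. First, the exponent $p$ produced by the proof is
large, while the instanton calculus predicts $p=1$. We therefore do not decide
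whether $\chi_t/m_q^2$ has a nonzero chiral limit for two flavors. Second, the
gap of $H_W$ is used throughout, so that the unrestricted Wilson and Iwasaki
actions are not covered. Third, our instantons have a fixed size in lattice
units, and in physical units the bound tends to zero as $a\to0$ at fixed $T$. A
bound in the continuum would require the insertion of instantons whose size is a
fixed fraction of $1/T$.

\end{document}
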